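# A short proof that the integer hull of a hyperbola has Θ(N^{1/3} log N) vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balog and Bárány proved that the convex hull of the positive integer points with $xy\ge N$ has $\Theta(N^{1/3}\log N)$ vertices. We give a one-page elementary proof with explicit constants. For the lower bound, the forms $ax+by$ with $a,b$ coprime and $ab\le N^{1/3}/16$ are minimized at distinct vertices. The upper bound comes from a telescoping product. We also give a short proof of their companion theorem on the missed area.

## 1. Introduction

For an integer $N\ge2$ let
$$H=\{(x,y): x,y>0,\ xy\ge N\},\qquad P=\operatorname{conv}(H\cap\mathbb Z^2),$$
and let $f_0(P)$ be the number of vertices of $P$. All implied constants are absolute, and $\log$ is the natural logarithm.

**Previous results.** Alcántara, Blanco, Criado and Santos [1] proved
$$N^{1/3}\ll f_0(P)\ll N^{1/3}\log N.$$
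Their upper bound applies Andrews' theorem [2] on lattice polygons in $O(\log N)$ rectangles.

Balog and Bárány [3, Theorem 1.1] then proved that $f_0(P)\asymp N^{1/3}\log N$. To my knowledge, theirs is the only previous proof of the sharp lower bound. It counts the lattice points in the strip $N\le xy\le N+\frac12N^{1/3}$, using the error term $O(N^{1/3})$ in the Dirichlet divisor problem. It then assigns each non-vertex in the middle part of the strip to a visible vertex, proves a collinearity lemma, and bounds the number of non-vertices direction by direction.

**What is new.** Let $F(w)$ be the number of pairs of coprime positive integers $(a,b)$ with $ab\le w$. We prove the following explicit form of the Balog–Bárány theorem.

**Theorem 1.** *For every integer $N\ge2$,*
$$F\big(N^{1/3}/16\big)\ \le\ f_0(P)\ \le\ F\big(N^{1/3}\big)+N^{1/3}\log_2N+1 .$$
*In particular, $f_0(P)\asymp N^{1/3}\log N$.*

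The order of magnitude is due to [1, 3]. The new contributions are these inequalities and their proof. The lower bound is a direct injection into the set of vertices, so no lattice points near the hyperbola have to be counted. Neither bound uses the divisor-problem error term, Minkowski's theorem or Andrews' theorem.

Section 2 is the complete proof of Theorem 1. Section 3 is a supplement that proves the two other results of [3], also from first principles.

**Sources of ideas.** Rational slopes $a/b$ with $ab\ll N^{1/3}$ go back to Voronoi's work on the divisor problem [9]. Identity (1) below, in this range, underlies Lehman's factoring method [8]. Splitting the edges of a lattice polygon into short and long ones is a classical device of Jarník [7]; see also [6].

## 2. Proof of Theorem 1

If $(x,y)$ is a lattice point of $H$, then so are $(x+1,y)$, $(x,y+1)$ and $(\min(x,N),\min(y,N))$. Hence $P$ is the sum of a lattice polygon and the quadrant $\mathbb R_{\ge0}^2$. Its boundary consists of a vertical ray, a horizontal ray, and a finite chain from $(1,N)$ to $(N,1)$ whose edges have distinct negative slopes. Every form $ax+by$ with $a,b>0$ attains its minimum over $P$ at a vertex.

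### The lower bound

We may assume $N^{1/3}\ge16$, since otherwise $F(N^{1/3}/16)=0$. To each pair of coprime positive integers $(a,b)$ with $ab\le N^{1/3}/16$, assign a vertex of $P$ that minimizes $ax+by$. We show that this assignment is injective.

Write $s=ax+by$, $d=ax-by$ and $r=2\sqrt{abN}$. Then
$$s^2-d^2-r^2=4ab\,(xy-N).\tag{1}$$

*Step 1: the minimum of $s$ is less than $r+2$.* Since $a$ and $b$ are coprime, the line $s=\lceil r\rceil+1$ contains lattice points. A step $(b,-a)$ along this line changes $d$ by $2ab$, so one of these points has $|d|\le ab$. At that point $d^2\le(ab)^2\le r$, because $(ab)^3\le N$. Also $s^2-r^2>2r$. So $xy>N$ by (1), and $x,y>0$ because $s>0$. The point therefore lies in $P$, and it has $s<r+2$.

*Step 2: the vertex determines the pair.* At the vertex assigned to $(a,b)$ we have $s<r+2$ and $xy\ge N$. By (1), $s\ge r$ and
$$d^2\le(s-r)(s+r)<4s.$$
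Since $r\le\frac12N^{2/3}$ and $2\le\frac1{16}N^{2/3}$, it follows that
$$s<\tfrac9{16}N^{2/3},\qquad |d|<\tfrac32N^{1/3}.\tag{2}$$
Suppose that $(a',b')$ is assigned the same vertex $(x,y)$. Then $s'=a'x+b'y$ and $d'=a'x-b'y$ also satisfy (2), so
$$|ab'-a'b|=\frac{|ds'-d's|}{2xy}<\frac{2\cdot\frac32\cdot\frac9{16}\,N}{2N}=\frac{27}{32}<1 .$$
Thus $ab'=a'b$, and coprimality gives $(a,b)=(a',b')$. Hence $f_0(P)\ge F(N^{1/3}/16)$.

### The upper bound

Consider an edge of the chain, from $(x,y)$ to $(x',y')=(x+p,y-q)$, where $p,q$ are positive integers. The lattice point $(x,y')$ lies strictly below this edge, so $xy'<N$. By the AM–GM inequality,
$$\frac{x'}{x}\cdot\frac{y}{y'}=\Big(1+\frac px\Big)\Big(1+\frac q{y'}\Big)\ge\Big(1+\sqrt{\frac{pq}{N}}\Big)^2 .$$
The product of the left sides over all edges telescopes to $N^2$. So if $m$ edges have $pq>N^{1/3}$, then
$$N\ge(1+N^{-1/3})^m\ge2^{\,mN^{-1/3}},$$
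where we used $1+u\ge2^u$ for $0\le u\le1$. Hence $m\le N^{1/3}\log_2N$.

The remaining edges have $pq\le N^{1/3}$ and distinct slopes $-q/p$, so there are at most $F(N^{1/3})$ of them. The chain has one more vertex than it has edges, which gives the upper bound.

### The size of $F$

It remains to recall the standard fact that $F(w)\asymp w\log w$ for large $w$. For $w\ge1$, the number of all pairs of positive integers with $ab\le w$ is $\sum_{a\le w}\lfloor w/a\rfloor$. This lies between $w(\log w-1)$ and $w(\log w+1)$. At most $g^{-2}w(\log w+1)$ of these pairs have both entries divisible by $g$. Since $\sum_{g\ge2}g^{-2}<\frac23$, we get
$$\tfrac13w(\log w-5)\le F(w)\le w(\log w+1).$$
So $f_0(P)\asymp N^{1/3}\log N$ for large $N$. As $f_0(P)\ge2$ always, this holds for all $N\ge2$. ∎

## 3. Supplement: the truncated hull and the missed area

As in [3], put
$$N_1=\lfloor N^{1/3}\rfloor,\qquad N_2=\lceil N/N_1\rceil,\qquad Q=H\cap[1,N_2]^2,$$
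and let $P'=\operatorname{conv}(Q\cap\mathbb Z^2)$ and $A_N=\operatorname{Area}(Q\setminus P')$. Note that $N^{2/3}\le N_2\le N$.

**Theorem 2** (Balog–Bárány [3, Theorems 1.2 and 1.3]). *Both $f_0(P')$ and $A_N$ have order $N^{1/3}\log N$.*

### The vertices of $P'$

We first check, by an argument from [1], that $(N_1,N_2)$ is a vertex of $P$. Put $k=N_1$. The claim is clear if $k=1$. For $k\ge2$, take the secant of the hyperbola through its points with abscissas $k\pm1$. All lattice points of $H$ with $x\ne k$ lie on or above this secant. Its height at $x=k$ is
$$\frac Nk+\frac N{k^3-k}>\frac Nk+1>N_2 .$$
So $(k,N_2)$ is the unique lattice point of $H$ farthest below the secant, and hence is a vertex. By symmetry, so is $(N_2,N_1)$.

It follows that $P\cap[1,N_2]^2$ is the polygon whose vertices are $(N_2,N_2)$ and the vertices of $P$ from $(N_1,N_2)$ to $(N_2,N_1)$. These are lattice points, so
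$$P'=P\cap[1,N_2]^2,\qquad Q\setminus P'=Q\setminus P.$$
By (2), the vertices found in Section 2 satisfy $x,y\le s<N_2$. Therefore
$$F(N^{1/3}/16)\le f_0(P')\le f_0(P)+1,$$
which proves the first assertion.

### The lower bound for $A_N$

Let $N_1=x_0<\dots<x_n=N_2$ be the abscissas of the vertices of $P$ that lie in $Q$, and put $\theta_i=\log(x_i/x_{i-1})$. Then $\sum\theta_i\ge\frac13\log N$.

Over $[x_{i-1},x_i]$, the edge of $P$ lies on or above the chord of the hyperbola. The area between that chord and the hyperbola is $N(\sinh\theta_i-\theta_i)\ge N\theta_i^3/6$. By the power mean inequality and the bound $n\ll N^{1/3}\log N$ from Theorem 1,
$$A_N\ge\frac N6\sum_i\theta_i^3\ge\frac{N(\frac13\log N)^3}{6n^2}\gg N^{1/3}\log N .$$

### The upper bound for $A_N$

As in [3, 4, 5], we use the principle that a convex set without lattice points is flat in some lattice direction. We apply it to a parallelogram at each missed point, which avoids the case analysis of caps in [3]. Only the following classical special case is needed.

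**Lemma.** *Let $e,f\in\mathbb R^2$ be linearly independent. If the parallelogram $z+[0,1]e+[0,1]f$ contains no lattice point, then some nonzero linear form $\ell$ with integer coefficients satisfies $|\ell(e)|<2$ and $|\ell(f)|<2$.*

*Proof.* Use the Euclidean norm in which $e,f$ are orthonormal. Let $v$ be a shortest nonzero vector of $\mathbb Z^2$, and let $h$ be the distance between consecutive lattice lines parallel to $v$. A lattice line adjacent to $\mathbb Rv$ contains a lattice point of squared norm at most $h^2+|v|^2/4$. By minimality, $|v|^2\le\frac43h^2$.

Every point of the plane is within $\frac12\sqrt{h^2+|v|^2}<h$ of a lattice point. The centre of the parallelogram is farther than $\frac12$ from every lattice point, so $h>\frac12$. The integer form $\ell=\det(v,\cdot)$ changes by $1$ between consecutive lattice lines parallel to $v$. Its norm is therefore $1/h<2$. ∎

We may assume $N$ is large, so that $N_2\le2N^{2/3}$. Then $x,y\ge\frac12N^{1/3}$ throughout $Q$.

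Let $z=(x,y)\in Q\setminus P$. The point $(\lfloor x\rfloor,\lfloor y\rfloor)$ is not in $P$, so $xy<4\lfloor x\rfloor\lfloor y\rfloor<4N$. Define coordinates $\eta\ge0$ and $t$ by
$$xy=\frac N{1-3\eta^2},\qquad t=\frac12\log\frac xy .$$
On $Q\setminus P$ we have $\eta<\frac12$ and $|t|\le\frac12\log N$, and the area element is
$$dx\,dy=d(xy)\,dt\le96N\eta\,d\eta\,dt .$$
For fixed $\eta$, let $\mu(\eta)$ be the measure of the set of $t$ for which $z\in Q\setminus P$. Trivially $\mu(\eta)\le\log N$. We claim that
$$\mu(\eta)\le\frac{4(1+\log N)}{N\eta^3}\qquad\text{for }\eta\ge\eta_0:=4N^{-1/3}.\tag{3}$$

To prove this, take $z\in Q\setminus P$ with $\eta\ge\eta_0$, and put $e=\eta^2(x,y)$ and $f=\eta(x,-y)$. For $|\alpha|,|\beta|\le1$, the point $z+\alpha e+\beta f$ has positive coordinates with product
$$xy\big((1+\alpha\eta^2)^2-\beta^2\eta^2\big)\ge xy(1-3\eta^2)=N,$$
so it lies in $H$.

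Choose a linear form $\lambda$ with $\lambda>\lambda(z)$ on $P$. Change the signs of $e$ and $f$, if necessary, so that $\lambda(e),\lambda(f)\le0$. Then $z+[0,1]e+[0,1]f$ lies in $H\setminus P$ and so contains no lattice point. The lemma gives integers $a,b$, not both zero, with
$$|ax+by|<2/\eta^2,\qquad |ax-by|<2/\eta .\tag{4}$$
Since $2/\eta\le\frac12N^{1/3}\le\min(x,y)$, the second inequality forces $ab>0$. We may therefore take $a,b\ge1$.

Put $u=t-\frac12\log(b/a)$. Then
$$ax+by\ge2\sqrt{abN},\qquad |ax-by|=2\sqrt{abxy}\,|\sinh u|\ge2\sqrt{abN}\,|u| .$$
So (4) gives
$$ab\le w:=\frac1{N\eta^4},\qquad \Big|t-\frac12\log\frac ba\Big|\le\frac1{\eta\sqrt{abN}} .$$
Add up the lengths of these intervals of $t$, using $\sum_{b\le B}b^{-1/2}\le2\sqrt B$ and $w\le N$:
$$\mu(\eta)\le\sum_{ab\le w}\frac2{\eta\sqrt{abN}}\le\frac{4\sqrt w}{\eta\sqrt N}\sum_{a\le w}\frac1a\le\frac{4(1+\log N)}{N\eta^3}.$$
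This proves (3). Finally,
$$A_N\le96N\int_0^{1/2}\eta\,\mu(\eta)\,d\eta\ll N\log N\left(\int_0^{\eta_0}\eta\,d\eta+\int_{\eta_0}^\infty\frac{d\eta}{N\eta^2}\right)\ll N^{1/3}\log N .$$
This completes the proof of Theorem 2. ∎
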